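\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\fl}{\Delta^{\alpha/2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short derivation of a fractional Burgers equation]{A short derivation of the fractional stochastic Burgers equation from zero-range dynamics}
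\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a stationary zero-range process on $\Z$ with symmetric jump rates of order $|\cdot|^{-(1+\alpha)}$, $0<\alpha<2$, and a nearest-neighbor asymmetry. Sethuraman showed that its density fluctuations, seen along characteristics, converge to a fractional Ornstein-Uhlenbeck process when $\alpha<3/2$. When $\alpha\geq 3/2$ and the asymmetry is suitably scaled, their limit points are energy solutions of a fractional stochastic Burgers equation.

We give a short proof of this theorem. The second-order Boltzmann-Gibbs principle is obtained from a summation by parts at a single site. No spectral gap, equivalence of ensembles or multiscale iteration is used, and so the spectral gap hypothesis of the theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a self-contained proof of the main theorem of \cite{S}, on equilibrium fluctuations of zero-range processes with long jumps. We first recall the theorem and the methods available for it, and then outline the new argument.

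\subsection{The transition at $\alpha=3/2$}
Let particles leave a site holding $k$ particles at rate $g(k)$, with displacement law of order $|y|^{-(1+\alpha)}$, biased on nearest-neighbor steps. Speed up time by $n$, contract space by $n^{1/\alpha}$, and move with the characteristic velocity. By \cite{S}, the bias has no effect on the limiting fluctuations if $\alpha<3/2$. If $\alpha\geq 3/2$, a bias of size $n^{-1+3/(2\alpha)}$ produces a Burgers nonlinearity, understood through the energy solutions of Gon\c calves and Jara \cite{GJ14}. The fractional equation was studied on the circle in \cite{GuJ}. The same transition has been found for exclusion processes \cite{GJ18} and for systems with several species \cite{Z,CCGO}.

\subsection{Boltzmann-Gibbs principles}
The difficulty is to replace the nonlinear part of the current, in space-time averages, by the square of the density field. The proof in \cite{S} adapts that of \cite{GJS}, which follows \cite{GJ14}. It combines a spectral gap bound for the dynamics in a box, a second-order equivalence of ensembles based on local limit theorems, and an iteration over dyadic boxes. The same scheme is used in \cite{Z} for zero-range processes with long jumps, and recently in \cite{Ga} for the inclusion process.

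Simpler arguments are known when the current has a special form. Gon\c calves, Jara and Simon \cite{GJSi} avoid the spectral gap for polynomial currents and exchange dynamics. They keep the multiscale analysis, and leave zero-range processes to future work. Other proofs exploiting polynomial structure are given in \cite{GJ17,JMF}, and in \cite{CCGO}, where two block estimates suffice for a long-range exchange model. Hayashi \cite{Ha} treats zero-range rates that become linear in the scaling limit. For Gaussian invariant measures, Gubinelli and Perkowski \cite{GP} handle general nonlinearities by a chaos expansion. These are the works closest to ours. We know of no earlier argument of this kind for a fixed, general rate $g$.

\subsection{Sketch of the proof}
Let $D_xf$ be the change in $f$ when a particle is added at $x$. The Dirichlet form is a fractional Sobolev seminorm of the sequence $x\mapsto D_xf$. For every centered one-site function $u$ there is an explicit one-site function $w$ such that
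\[
E\big[\{u(\eta(x))-w(\eta(x))\psi(\eta(y))\}f\big]=E\big[w(\eta(x))(D_xf-D_yf)\big],\qquad x\neq y,
\]
where $\psi$ is the centered and normalized jump rate. If $u$ has no linear part, then $w$ is centered, and the errors made at different $x$ are orthogonal. One Cauchy-Schwarz inequality then replaces $u$ by the product $w\psi$, with $y$ averaged directly over a macroscopic distance. The linear parts of $w$ and $\psi$ give the Burgers term. The remaining parts are negligible, by the same identity. This is carried out in Subsection \ref{sec:BG}.

The rest of the proof also becomes shorter. One moment bound gives tightness for all $\alpha$. The frame is not rounded to the lattice. The quadratic term is compared directly with a continuous functional of the field.

Several ingredients are classical. The map $u\mapsto w$ solves Stein's equation for a birth and death chain (cf.\ \cite{BX}), and its boundedness is a discrete Hardy inequality (cf.\ \cite{Mi}). Pairing a transport of mass with the Dirichlet form is in the spirit of the flow lemma of \cite{JM}. Lemma \ref{lem:KV} is a Kipnis-Varadhan inequality \cite{KV,CLO}, and uniqueness for the linear equation follows the method of \cite{HS}. We include proofs of the versions we use. The overall plan of martingale decomposition, tightness and identification is that of \cite{GJS,S}.

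Section \ref{sec:model} states the theorem and Section \ref{sec:proofs} proves it.

\section{Models and Results}\label{sec:model}

\subsection{Notation and Assumptions}
Fix $0<\alpha<2$, $\beta,\gamma\geq0$ and $T>0$, and put
\[
N=n^{1/\alpha},\qquad \zeta=\max\{\alpha,3/2\}.
\]
Let $s(y)=c_\alpha|y|^{-1-\alpha}$ for real $y\ne0$ and $s(0)=0$, where $\sum_{y\in\Z}s(y)=1$. On $\Z$, let
\[
p=s+\beta n^{-\gamma}(\delta_1-\delta_{-1}).
\]
We take $n$ large, or $\beta$ small if $\gamma=0$, so that $p\geq0$. The rate $g:\N_0\to[0,\infty)$ vanishes only at $0$ and satisfies
\begin{itemize}
\item[(LIP)] $\sup_k|g(k+1)-g(k)|<\infty$.
\end{itemize}
The process $\eta^n_t$ on $\N_0^\Z$ has generator
\[
L_nf(\eta)=n\sum_{x,y}p(y-x)g(\eta(x))\{f(\eta^{x,y})-f(\eta)\},\qquad \eta^{x,y}=\eta-\delta_x+\delta_y.
\]

Fix $0<\theta<\liminf_k g(k)$. Let $\mu$ be the probability on $\N_0$ determined by
\begin{equation}\label{eq:balance}
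g(k+1)\mu(k+1)=\theta\mu(k).
\end{equation}
Denote its mean by $\rho$ and its variance by $\sigma^2$. The process is always started from $\nu_\rho=\mu^{\otimes\Z}$. Since $\theta<\liminf g$, there is $q<1$ such that
\begin{equation}\label{eq:tail}
\mu(k+j)\leq Cq^j\mu(k)\qquad\text{for all }j,k\geq0.
\end{equation}
We write $E$ and $\langle\cdot,\cdot\rangle$ for expectation and inner product under $\nu_\rho$, and $\E$ for expectation on path space. The symbol $\|\cdot\|$ is the $L^2$ or $\ell^2$ norm on the relevant space.

We use the following standard facts about the construction, as does \cite{S}; see \cite{An,S01}. The measure $\nu_\rho$ is invariant, and the semigroup $P_t$ is strongly continuous on $L^2(\nu_\rho)$. Its generator has a core of local functions, on which $\langle f,-L_nf\rangle$ equals
\[
\D_n(f):=\frac n2\sum_{x,y}p(y-x)E\big[g(\eta(x))\{f(\eta^{x,y})-f(\eta)\}^2\big].
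\]
Dynkin's formula, with the usual bracket, holds for linear functions of $\eta$ with smooth, rapidly decaying coefficients.

For $u\in L^2(\mu)$ write $u_x=u(\eta(x))$, and let $\tilde u(\rho)=\mu(u)$, regarded as a function of the density. Put $e(k)=k-\rho$, and define
\[
\HH=\{u\in L^2(\mu):\mu(u)=\mu(ue)=0\},\qquad \kappa(u)=\frac{\mu(ue^2)}{2\sigma^4}.
\]
Differentiation in $\log\theta$ gives $\tilde u'(\rho)=\mu(ue)/\sigma^2$, and $\tilde u''(\rho)=2\kappa(u)$ when $u\in\HH$. By \eqref{eq:balance}, $\tilde g(\rho)=\theta$ and $\tilde g'(\rho)=\theta/\sigma^2$. From now on we omit the argument $\rho$. Set
\begin{equation}\label{eq:V}
V=g-\theta-\tilde g'e,\qquad \psi=\frac g\theta-1=\frac e{\sigma^2}+\frac V\theta.
\end{equation}
Then $V\in\HH$ and $\kappa(V)=\tilde g''/2$.

\subsection{Results}
Let $\Sch$ be the Schwartz space on $\R$, and $\Sch'$ its strong dual. The fluctuation field in the characteristic frame is
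\[
\Y^n_t(H)=\frac1{\sqrt N}\sum_xH(x_t)\big(\eta^n_t(x)-\rho\big),\qquad x_t:=\frac{x-2\beta\tilde g'n^{1-\gamma}t}{N}.
\]
As usual, tightness or convergence \emph{in the uniform topology} means tightness or convergence in $D([0,T],\Sch')$, with all limit points carried by continuous paths. For $H\in\Sch$, let
\begin{align*}
\fl H(x)&=\frac12\int s(y)\{H(x+y)+H(x-y)-2H(x)\}\,dy,\\
\En(H)&=\iint s(y)\{H(x+y)-H(x)\}^2\,dy\,dx=-2\int H\fl H .
\end{align*}
The limit equations are formally
\begin{align}
\partial_t\Y&=\tilde g'\fl\Y+\sqrt{\tilde g}\,\nabla^{\alpha/2}\dot{\mathcal W},\label{eq:OU}\\
\partial_t\Y&=\tilde g'\fl\Y-\beta\tilde g''\nabla\Y^2+\sqrt{\tilde g}\,\nabla^{\alpha/2}\dot{\mathcal W}.\label{eq:SBE}
\end{align}

Call a continuous $\Sch'$-valued process $\Y$ \emph{stationary} if each $\Y_t$ is a white noise of variance $\sigma^2$. For such a process,
\begin{equation}\label{eq:ext}
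\E\Big|\int_0^t\Y_r(F_r)\,dr\Big|^2\leq\sigma^2t^2\sup_r\|F_r\|^2 .
\end{equation}
So the integral extends by continuity to $F\in C([0,T],L^2(\R))$, as in \cite{GJ18}. This gives meaning to $\int_0^t\Y_r(\fl H)\,dr$, and agrees with the extension used in \cite{S}.

Let $\iota_\eps=(2\eps)^{-1}1_{[-\eps,\eps]}$. A \emph{smoothing family} consists of nonnegative $G_\eps\in C_c^\infty(\R)$ with $\|G_\eps\|^2\leq\eps^{-1}$ and $\eps^{-1/2}\|G_\eps-\iota_\eps\|\to0$ as $\eps\downarrow0$. For $G\in C_c^\infty(\R)$, $H\in\Sch$ and $Y\in\Sch'$, put
\[
\Q_{G,H}(Y)=\int H'(x)\,Y\big(G(\cdot-x)\big)^2\,dx,\qquad \A^G_{r,t}(H)=\int_r^t\Q_{G,H}(\Y_\tau)\,d\tau .
\]
Let $\widehat C=C_c^\infty(-\delta_0,T)$ for a fixed $\delta_0>0$, and let $\Sch\otimes\widehat C$ be the completed tensor product. Following \cite{S}, a continuous $\Sch'$-valued process $\Y$ is a \emph{fractional $L^2$-energy solution} of \eqref{eq:SBE} if the following hold.
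\begin{itemize}
\item[(i)] $\Y$ is stationary. (In \cite{S} only the law of $\Y_0$ is prescribed.)
\item[(ii)] $\Phi\mapsto\int_0^T\Y_r(\fl\Phi_r)\,dr$ defines an $(\Sch\otimes\widehat C)'$-valued random variable.
\item[(iii)] For $H\in\Sch$ and $0\le r\le t\le T$, the $L^2$ limit $\A_{r,t}(H)=\lim_{\eps\downarrow0}\A^{G_\eps}_{r,t}(H)$ exists. It does not depend on the smoothing family and defines an $\Sch'$-valued process.
\item[(iv)] For $H\in\Sch$,
\[
\M_t(H)=\Y_t(H)-\Y_0(H)-\tilde g'\int_0^t\Y_r(\fl H)\,dr-\beta\tilde g''\A_{0,t}(H)
\]
is a continuous martingale in the filtration of $\Y$, with quadratic variation $\tilde g\,t\,\En(H)$.
\end{itemize}
A \emph{stationary solution} of \eqref{eq:OU} is a process satisfying (i), and (iv) without the term $\A$.

\begin{theorem}\label{thm:main}
Assume {\rm(LIP)}, and start the process from $\nu_\rho$.

{\rm(a)} Let $3/2\leq\alpha<2$, $\beta>0$ and $\gamma=1-3/(2\alpha)$. Then $\{\Y^n\}$ is tight in the uniform topology, and every limit point is a fractional $L^2$-energy solution of \eqref{eq:SBE}.

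{\rm(b)} Let $0<\alpha<3/2$ with any $\beta,\gamma\geq0$, or let $3/2\leq\alpha<2$ with $\gamma>1-3/(2\alpha)$. Then $\Y^n$ converges in law, in the uniform topology, to the unique stationary solution of \eqref{eq:OU}.
\end{theorem}

\begin{remark}
This is Theorem 2.4 of \cite{S}, together with the crossover noted after it, and without the spectral gap hypothesis (SG). Where the normalizations in \cite{S} differ between statements and computations, we follow the computations. Thus the velocity contains the factor $2\beta$, the form $\En$ contains no factor $\sigma^2$, and the sign in \eqref{eq:SBE} is the one dictated by (iv). As in \cite{S}, part (a) makes no claim of uniqueness; for later work on that question, see \cite{CCGO}.
\end{remark}

\section{Proofs}\label{sec:proofs}

Subsection \ref{sec:diff} decomposes the field, and Subsection \ref{sec:BG} proves the Boltzmann-Gibbs principle. Tightness is shown in Subsection \ref{sec:tight}. Subsection \ref{sec:dom} deals with the fact that $\fl$ does not preserve $\Sch$. The limit points are identified in Subsection \ref{sec:id}.

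Constants $C$ may depend on $\alpha,\beta,g,\rho$ and on the one-site functions involved. Any other dependence is indicated.

\subsection{Stochastic differentials}\label{sec:diff}
Put $d_n=2\beta n^{1-\gamma}$ and $\lambda_n=d_nN^{-3/2}$. For $H\in\Sch$ and $u\in\HH$, define
\begin{align*}
\LL_nH&=n\sum_yp(y)\{H(\cdot+y/N)-H\}-\frac{d_n}NH',\\
\I^n_t(H)&=\frac1{\sqrt N}\int_0^t\sum_x\LL_nH(x_r)\{g(\eta^n_r(x))-\theta\}\,dr,\\
\B^{n,u}_t(H)&=\lambda_n\int_0^t\sum_xH'(x_r)\,u(\eta^n_r(x))\,dr.
\end{align*}
Since $\sum_x\{H(x_r+y/N)-H(x_r)\}=0$, we may replace $g$ by $g-\theta$ in $L_n\Y^n_r(H)$. Dynkin's formula and \eqref{eq:V} then give the exact decomposition
\begin{equation}\label{eq:dec}
\Y^n_t(H)=\Y^n_0(H)+\I^n_t(H)+\B^{n,V}_t(H)+\M^n_t(H).
\end{equation}
Here $\M^n(H)$ is a martingale with jumps at most $2\|H\|_\infty N^{-1/2}$ and bracket
\begin{gather*}
\langle\M^n(H)\rangle_t=\int_0^t\frac1N\sum_xg(\eta^n_r(x))\Gamma_n(x_r)\,dr,\\
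\Gamma_n=n\sum_yp(y)\{H(\cdot+y/N)-H\}^2 .
\end{gather*}

Let $W$ be the Sobolev space with norm $\|F\|_W^2=\|F\|^2+\|F'\|^2$. Comparing a Riemann sum with its integral gives, for every $r$,
\begin{equation}\label{eq:riem}
\Big|\frac1N\sum_xF(x_r)-\int F\Big|\leq\frac{\|F'\|_{L^1}}N,\qquad \frac1N\sum_xF(x_r)^2\leq 2\|F\|_W^2 .
\end{equation}
The second bound is the first applied to $F^2$.

Let $\omega(k)=\sum_ys(y)(1-\cos ky)$. As $k\to0$, the Riemann sum $\omega(k)/|k|^\alpha$ tends to $C_\alpha=\int s(y)(1-\cos y)\,dy$. Also, $\omega>0$ on $[-\pi,\pi]\setminus\{0\}$. Hence
\begin{equation}\label{eq:omega}
\omega(k)\leq C|k|^\alpha\ \text{ on }\R,\qquad \omega(k)\geq C^{-1}|k|^\zeta\ \text{ on }[-\pi,\pi].
\end{equation}
The Fourier symbol of $\fl$ is $-C_\alpha|k|^\alpha$. That of $\LL_n$ is
\[
-n\,\omega(k/N)+id_n\{\sin(k/N)-k/N\},
\]
whose second term is at most $\beta N^{\alpha-3}|k|^3$ in modulus. By dominated convergence,
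\begin{equation}\label{eq:Ln}
\LL_nH\to\fl H\quad\text{in }W.
\end{equation}

Next, $n\sum_yp(y)\min\{1,y^2/N^2\}\leq C$, so $\|\Gamma_n\|_\infty+\|\Gamma_n'\|_{L^1}\leq C_H$. Moreover, $\int\Gamma_n=-2\int H\LL_nH\to\En(H)$. By \eqref{eq:riem} and independence, the integrand of the bracket has mean $\theta\En(H)+o(1)$ and variance $O(1/N)$, uniformly in $r$. Therefore
\begin{equation}\label{eq:QV}
\langle\M^n(H)\rangle_t\to\tilde g\,t\,\En(H)\quad\text{in }L^2 .
\end{equation}

\subsection{Boltzmann-Gibbs principle}\label{sec:BG}
For $F\in L^2(\nu_\rho)$ and $t>0$, define the norm
\[
\|F\|_{-1,t}=\sup\big\{\langle F,f\rangle: f\text{ bounded and local},\ t^{-1}\|f\|^2+\D_n(f)\leq1\big\}.
\]
Clearly $\|F\|_{-1,t}^2\leq t\|F\|^2$. This norm controls time integrals.

\begin{lemma}\label{lem:KV}
If $r\mapsto F_r\in L^2(\nu_\rho)$ is continuous, then on any time interval of length $t$,
\[
\E\Big(\int F_r(\eta^n_r)\,dr\Big)^2\leq6t\sup_r\|F_r\|_{-1,t}^2 .
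\]
\end{lemma}

\begin{proof}
By stationarity and approximation, we may assume that the interval is $[0,t]$ and that $F_r$ is a step function of $r$. Let $m=\sup_r\|F_r\|_{-1,t}$. Truncation decreases $\D_n$, and local functions form a core. So, for all $f$ in the domain of $L_n$,
\[
|\langle F_r,f\rangle|\leq m\big(t^{-1}\|f\|^2+\langle f,-L_nf\rangle\big)^{1/2}.
\]
The function $U_r=\int_r^tP_{\tau-r}F_\tau\,d\tau$ lies in this domain. It is continuous and piecewise $C^1$ in $r$, with $-\partial_rU_r=L_nU_r+F_r$ and $U_t=0$. Put $J=\int_0^t|\langle F_r,U_r\rangle|\,dr$. Pairing the equation with $U$ and integrating gives
\[
\tfrac12\|U_r\|^2+\int_r^t\langle U_\tau,-L_nU_\tau\rangle\,d\tau\leq J .
\]
Thus $\int_0^t(t^{-1}\|U_r\|^2+\langle U_r,-L_nU_r\rangle)\,dr\leq3J$. By Cauchy-Schwarz, $J\leq m\sqrt{3tJ}$, that is, $J\leq3tm^2$. By the Markov property, the second moment in question equals $2\int_0^t\langle F_r,U_r\rangle\,dr\leq2J$.
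\end{proof}

The principle is now a statement about $\nu_\rho$ and $\D_n$ alone.

\begin{proposition}\label{prop:BG}
Let $u\in\HH$ and $t>0$.

{\rm(1)} For $h\in\ell^2(\Z)$,
\[
\Big\|\sum_xh(x)u_x\Big\|_{-1,t}^2\leq Ct(nt)^{-1/\zeta}\|h\|^2 .
\]

{\rm(2)} If $\ell\ge1$ and $K\in\ell^2(\Z^2)$ vanishes unless $0<|x-y|\leq\ell$, then
\[
\Big\|\sum_{x,y}K(x,y)\{u_x-\kappa(u)e_xe_y\}\Big\|_{-1,t}^2\leq C\Big(\frac{\ell^\zeta}n+t(nt)^{-1/\zeta}\Big)\|K\|^2 .
\]
\end{proposition}

The proof rests on two lemmas. Write $D_xf(\eta)=f(\eta+\delta_x)-f(\eta)$. By \eqref{eq:balance},
\begin{equation}\label{eq:mecke}
E[g_xf(\eta)]=\theta E[f(\eta+\delta_x)],\qquad\text{that is,}\qquad E[\psi_xf]=E[D_xf].
\end{equation}

\begin{lemma}\label{lem:site}
For $u\in\HH$, let $w(k)=\mu(k)^{-1}\sum_{j>k}u(j)\mu(j)$. Then $w\in L^2(\mu)$, $\mu(w)=0$ and $\mu(we)=\sigma^4\kappa(u)$. If $x\neq z$, if $\Psi\in L^2(\nu_\rho)$ does not depend on $\eta(x)$ or $\eta(z)$, and if $f$ is bounded, then
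\begin{equation}\label{eq:key}
E\big[(u_x-w_x\psi_z)\Psi f\big]=E\big[w_x\Psi\,(D_xf-D_zf)\big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:tail},
\[
|w(k)|\sqrt{\mu(k)}\leq C\sum_{j\geq1}q^{j/2}|u(k+j)|\sqrt{\mu(k+j)} .
\]
So $\|w\|\leq C\|u\|$, by the triangle inequality in $\ell^2$. For $\varphi:\N_0\to\R$ of polynomial growth, $\mu(u)=0$ and Fubini's theorem give
\begin{equation}\label{eq:sbp}
\mu(u\varphi)=\sum_ju(j)\mu(j)\sum_{k<j}\{\varphi(k+1)-\varphi(k)\}=\mu\big(w\,\{\varphi(\cdot+1)-\varphi\}\big).
\end{equation}
Taking $\varphi=e$ yields $\mu(w)=0$. Taking $\varphi=e^2$ then yields $2\mu(we)=\mu(ue^2)$.

By \eqref{eq:sbp} in the coordinate $x$, we have $E[u_x\Psi f]=E[w_x\Psi D_xf]$. By \eqref{eq:mecke} in the coordinate $z$, we have $E[w_x\psi_z\Psi f]=E[w_x\Psi D_zf]$. Subtracting gives \eqref{eq:key}.
\end{proof}

For a finitely supported $\xi:\Z\to\R$ with zero sum, let $\hat\xi(k)=\sum_x\xi(x)e^{ikx}$, and define the Hilbert norm
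\[
\|\xi\|_*^2=\int_{-\pi}^\pi|\hat\xi(k)|^2|k|^{-\zeta}\,dk .
\]
Since $1<\zeta<3$, a change of variables gives
\begin{equation}\label{eq:dipole}
\|\delta_x-\delta_z\|_*^2\leq\int_\R|1-e^{ik(x-z)}|^2|k|^{-\zeta}\,dk=C|x-z|^{\zeta-1}.
\end{equation}
Now let $\xi$ depend on $\eta$, with support in a fixed finite set. We call $F$ the \emph{divergence} of $\xi$ if $\langle F,f\rangle=E\sum_x\xi(x)D_xf$ for all bounded local $f$. In this language, \eqref{eq:key} says that $(u_x-w_x\psi_z)\Psi$ is the divergence of $w_x\Psi(\delta_x-\delta_z)$.

\begin{lemma}\label{lem:div}
If $F$ is the divergence of $\xi$, then $\|F\|_{-1,t}^2\leq Cn^{-1}E\|\xi\|_*^2$.
\end{lemma}

\begin{proof}
For bounded local $f$, the sequence $Df=(D_xf)_x$ is finitely supported. By \eqref{eq:mecke},
\[
E[g_x\{f(\eta^{x,y})-f(\eta)\}^2]=\theta E(D_xf-D_yf)^2 .
\]
This is symmetric in $x$ and $y$, so $p$ may be replaced by $s$ in $\D_n$. By Plancherel's identity and \eqref{eq:omega},
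\[
\D_n(f)=\frac{n\theta}{2\pi}E\int_{-\pi}^\pi\omega(k)|\widehat{Df}(k)|^2\,dk\geq\frac nC\,E\int_{-\pi}^\pi|k|^\zeta|\widehat{Df}(k)|^2\,dk .
\]
Plancherel and Cauchy-Schwarz now give $\langle F,f\rangle^2\leq Cn^{-1}\D_n(f)\,E\|\xi\|_*^2$.
\end{proof}

We also use independence, in the following form. Let $v^1,\dots,v^j\in L^2(\mu)$ be centered. Let $b(\mathbf i)$ be vectors in a Hilbert space, indexed by $j$-tuples $\mathbf i$ of distinct sites. Then
\begin{equation}\label{eq:orth}
E\Big\|\sum_{\mathbf i}b(\mathbf i)\,v^1_{i_1}\cdots v^j_{i_j}\Big\|^2\leq j!\,\|v^1\|^2\cdots\|v^j\|^2\sum_{\mathbf i}\|b(\mathbf i)\|^2 .
\end{equation}
Indeed, products over different sets of sites are orthogonal, and each set arises from at most $j!$ tuples. We need only $j\leq3$.

\begin{proof}[Proof of Proposition \ref{prop:BG}]
By \eqref{eq:orth}, all the sums are continuous in $L^2(\nu_\rho)$ as functions of $h$ and $K$. So we may assume that these have finite support. Let $w$ be as in Lemma \ref{lem:site}.

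\smallskip
\emph{Step 1.} We claim that, for centered $v\in L^2(\mu)$ and any $K$ vanishing on the diagonal,
\begin{equation}\label{eq:bil}
\Big\|\sum_{x,y}K(x,y)u_xv_y\Big\|_{-1,t}^2\leq Ct(nt)^{-1/\zeta}\|K\|^2 .
\end{equation}
If $nt\leq1$, this follows from \eqref{eq:orth}. Otherwise, let $m=\lceil(nt)^{1/\zeta}\rceil$, and let $\Lambda_{x,y}$ consist of the first $m$ sites to the right of $x$ other than $y$. By \eqref{eq:key} with $\Psi=v_y$,
\[
\sum_{x,y}K(x,y)u_xv_y=F+\frac1m\sum_{x,y}\sum_{z\in\Lambda_{x,y}}K(x,y)\,w_xv_y\psi_z ,
\]
where $F$ is the divergence of
\[
\xi=\sum_{x,y}K(x,y)\,w_xv_y\;\frac1m\sum_{z\in\Lambda_{x,y}}(\delta_x-\delta_z).
\]
The functions $w$, $v$ and $\psi$ are centered. By \eqref{eq:orth}, the triple sum, with its factor $1/m$, has second moment at most $C\|K\|^2/m$. By \eqref{eq:orth} and \eqref{eq:dipole}, $E\|\xi\|_*^2\leq Cm^{\zeta-1}\|K\|^2$. By Lemma \ref{lem:div}, the left side of \eqref{eq:bil} is therefore at most
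\[
C\Big(\frac{m^{\zeta-1}}n+\frac tm\Big)\|K\|^2\leq Ct(nt)^{-1/\zeta}\|K\|^2 .
\]
The same computation, with the factor $v_y$ and the index $y$ erased, proves (1).

\smallskip
\emph{Step 2.} Let $K$ be as in (2). By \eqref{eq:key} with $\Psi=1$, the sum $\sum_{x,y}K(x,y)\{u_x-w_x\psi_y\}$ is the divergence of
\[
\xi=\sum_xw_x\sum_yK(x,y)(\delta_x-\delta_y).
\]
By \eqref{eq:orth}, \eqref{eq:dipole} and Cauchy-Schwarz,
\[
E\|\xi\|_*^2\leq C\ell^{\zeta-1}\sum_x\Big(\sum_y|K(x,y)|\Big)^2\leq C\ell^\zeta\|K\|^2 .
\]
By Lemma \ref{lem:div}, replacing $u_x$ by $w_x\psi_y$ thus costs at most $C\ell^\zeta\|K\|^2/n$.

\smallskip
\emph{Step 3.} By Lemma \ref{lem:site}, $w=\sigma^2\kappa(u)e+w^\perp$ with $w^\perp\in\HH$. Hence, by \eqref{eq:V},
\[
w_x\psi_y-\kappa(u)e_xe_y=w^\perp_x\psi_y+\frac{\sigma^2\kappa(u)}\theta\,e_xV_y .
\]
Each term on the right has one factor in $\HH$ and one centered factor. So \eqref{eq:bil} applies to both, and (2) follows.
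\end{proof}

\subsection{Tightness}\label{sec:tight}
Fix $u^\circ\in\HH$ with $\kappa(u^\circ)=1$. A multiple of the projection of $e^2$ onto $\HH$ will do; this projection is nonzero because $e^2$ is not affine. The function $u^\circ$ serves to verify (iii) even when $\tilde g''=0$.

We use Mitoma's criterion \cite{Mit}: a sequence in $D([0,T],\Sch')$ is tight, and has weakly convergent subsequences, if its evaluations at each $H\in\Sch$ are tight. We also use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}: square-integrable martingales started at $0$, with jumps bounded by constants tending to $0$ and continuous brackets tending to $ct$ in probability, converge to a Brownian motion of variance $ct$.

\begin{proposition}\label{prop:tight}
In both cases of Theorem \ref{thm:main}, the sequences $\Y^n$, $\M^n$, $\I^n$, $\B^{n,V}$ and $\B^{n,u^\circ}$ are tight in the uniform topology. In case {\rm(b)}, $\B^{n,V}$ tends to $0$.
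\end{proposition}

\begin{proof}
Fix $H\in\Sch$. By Lindeberg's theorem, $\Y^n_t(H)$ converges in law to a centered Gaussian of variance $\sigma^2\|H\|^2$, for each $t$. By \eqref{eq:QV}, $\M^n(H)$ converges to a Brownian motion of variance $\tilde g\,t\,\En(H)$. By independence, \eqref{eq:riem} and \eqref{eq:Ln},
\[
\E|\I^n_t(H)-\I^n_r(H)|^2\leq C_H|t-r|^2 .
\]
For $u\in\HH$, Lemma \ref{lem:KV}, Proposition \ref{prop:BG}(1) and \eqref{eq:riem} give
\begin{equation}\label{eq:B}
\E|\B^{n,u}_t(H)-\B^{n,u}_r(H)|^2\leq C\,\lambda_n^2Nn^{-1/\zeta}\,|t-r|^{2-1/\zeta}\,\|H'\|_W^2 .
\end{equation}
If $\alpha\geq3/2$, then $\lambda_n^2Nn^{-1/\zeta}=\lambda_n^2=4\beta^2n^{2(1-\gamma)-3/\alpha}$. This equals $4\beta^2$ in case (a) and tends to $0$ in case (b). If $\alpha<3/2$, then $\lambda_n^2Nn^{-1/\zeta}\leq4\beta^2N^{4\alpha/3-2}\to0$.

Since $2-1/\zeta>1$, the Kolmogorov-Chentsov criterion gives tightness of $\I^n(H)$ and $\B^{n,u}(H)$ in $C[0,T]$. By \eqref{eq:dec}, $\Y^n(H)$ is then tight with continuous limits. Mitoma's criterion and separability of $\Sch$ finish the proof.
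\end{proof}

\subsection{Generalized domains}\label{sec:dom}

\begin{proposition}\label{prop:dom}
{\rm(1)} Let $\Y$ be stationary. Suppose $\I$ is a continuous $\Sch'$-valued process such that $\I_t(H)=\tilde g'\int_0^t\Y_r(\fl H)\,dr$ a.s., for each $t$ and $H$. Then {\rm(ii)} holds.

{\rm(2)} Any two stationary solutions of \eqref{eq:OU} have the same law.
\end{proposition}

\begin{proof}
(1) For $\Phi_r=f(r)H$ with $f\in\widehat C$, integration by parts in time gives
\[
\tilde g'\int_0^T\Y_r(\fl\Phi_r)\,dr=-\int_0^T\I_r(\partial_r\Phi_r)\,dr\quad\text{a.s.}
\]
To justify this, approximate $\fl H$ by Schwartz functions and use \eqref{eq:ext}. The left side is continuous in $\Phi$ in mean square. The right side is pathwise a continuous linear functional of $\Phi$, because $\{\I_r\}_{r\leq T}$ is equicontinuous by the Banach-Steinhaus theorem. By density the identity holds on all of $\Sch\otimes\widehat C$, and its right side is the required random variable.

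(2) By L\'evy's theorem, $\{\M_t(H)\}$ is a centered Gaussian family with prescribed covariance, independent of $\Y_0$. So the law of $(\Y_0,\M)$ is determined.

Let $\Sch_0$ consist of those $H\in\Sch$ with $\hat H\in C_c^\infty(\R\setminus\{0\})$. For $H\in\Sch_0$ and fixed $t$, the path $H_r=\exp\{(t-r)\tilde g'\fl\}H$ is smooth in $\Sch$, and so is $\fl H_r$. For $r<r'\le t$,
\begin{multline*}
\Y_{r'}(H_{r'})-\Y_r(H_r)=\M_{r'}(H_r)-\M_r(H_r)\\
+\tilde g'\int_r^{r'}\big\{\Y_\tau(\fl H_r)-\Y_{r'}(\fl H_\tau)\big\}\,d\tau .
\end{multline*}
Sum over a partition of $[0,t]$ and let the mesh tend to $0$. The sum of the integrals tends to $0$, since $(\tau,r)\mapsto\Y_\tau(\fl H_r)$ is jointly continuous, again by Banach-Steinhaus. Thus $\Y_t(H)$ is an a.s.\ limit of fixed linear functions of $(\Y_0,\M)$.

This determines the finite-dimensional laws of $\Y$ on $\Sch_0$. It determines them on $\Sch$ as well, because $\Sch_0$ is dense in $L^2(\R)$ and $\E\,\Y_t(H)^2=\sigma^2\|H\|^2$.
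\end{proof}

The integration by parts in (1) also turns the martingale problem for \eqref{eq:OU} into the space-time weak form by which \cite{S}, following \cite{DG}, defines the solution. So the limit in Theorem \ref{thm:main}(b) is the same process as in \cite{S}.

\subsection{Identification}\label{sec:id}
Pass to a subsequence along which the five processes in Proposition \ref{prop:tight} converge jointly, to $(\Y,\M,\I,\B^V,\B^{u^\circ})$. By the proof of that proposition, $\Y$ is stationary. Second moment bounds pass to the limit by Fatou's lemma for weak convergence.

\begin{proposition}\label{prop:id}
Let $H\in\Sch$ and $0<t\leq T$.

{\rm(1)} Almost surely, $\I_t(H)=\tilde g'\int_0^t\Y_r(\fl H)\,dr$.

{\rm(2)} In case {\rm(a)}, for $u\in\{V,u^\circ\}$ and every smoothing family,
\[
\lim_{\eps\downarrow0}\E\big|\B^u_t(H)-2\beta\kappa(u)\A^{G_\eps}_{0,t}(H)\big|^2=0 .
\]
\end{proposition}

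\begin{proof}
(1) Let $\Phi\in\Sch$, and write $g-\theta=\tilde g'e+V$. Estimate the term with $e$ by independence, and the term with $V$ by Lemma \ref{lem:KV} and Proposition \ref{prop:BG}(1). With \eqref{eq:riem}, this gives
\[
\E\Big|\I^n_t(H)-\tilde g'\int_0^t\Y^n_r(\Phi)\,dr\Big|^2\leq Ct^2\big\{\|\LL_nH-\Phi\|_W^2+(nt)^{-1/\zeta}\|\LL_nH\|_W^2\big\}.
\]
Let $n\to\infty$ using \eqref{eq:Ln}. Then let $\Phi\to\fl H$ in $W$ using \eqref{eq:ext}.

\smallskip
(2) Here $\zeta=\alpha$ and $\lambda_n=2\beta$. Fix $\eps$. By mollifying $\iota_\eps$, choose a smooth probability density $G$ supported in $[-2\eps,2\eps]$, with $\|G\|^2\leq\eps^{-1}$ and $\|G-\iota_\eps\|\leq\eps$. Define
\[
\phi(a,b)=\int H'(c)G(a-c)G(b-c)\,dc .
\]
This is a Schwartz function on $\R^2$, supported in $|a-b|\leq4\eps$, and
\begin{equation}\label{eq:phi}
\int\phi(a,b)\,db=(H*G)'(a),\qquad\int\phi(a,a)\,da=0,\qquad\|\phi\|^2\leq\eps^{-1}\|H'\|^2 .
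\end{equation}
For the last bound, Cauchy-Schwarz gives $\phi(a,b)^2\leq\|G\|^2\int H'(c)^2G(a-c)G(b-c)\,dc$, and we integrate in $a$ and $b$.

By definition, $\Q_{G,H}(\Y^n_r)=N^{-1}\sum_{x,y}\phi(x_r,y_r)e_xe_y$, evaluated at $\eta^n_r$. With $K_r(x,y)=N^{-1}\phi(x_r,y_r)1_{\{x\neq y\}}$, we therefore have
\begin{align*}
&\sum_x(H*G)'(x_r)u_x-\kappa(u)\Q_{G,H}(\Y^n_r)=\sum_{x,y}K_r(x,y)\{u_x-\kappa(u)e_xe_y\}\\
&\qquad+\sum_x\Big\{(H*G)'(x_r)-\sum_yK_r(x,y)\Big\}u_x-\frac{\kappa(u)}N\sum_x\phi(x_r,x_r)e_x^2 .
\end{align*}

The two sums in the second line have second moment at most $C_{G,H}/N$, uniformly in $r$. Indeed, by \eqref{eq:riem} and \eqref{eq:phi}, the coefficient of $u_x$ is at most $C_{G,H}N^{-1}(1+|x_r|)^{-1}$ in modulus. For the same reason the last term has mean $O(1/N)$, and by independence its variance is $O(1/N)$.

To the remaining sum we apply Lemma \ref{lem:KV} and Proposition \ref{prop:BG}(2), with $\ell=4\eps N$. Here $\ell^\zeta/n=(4\eps)^\alpha$, and $\|K_r\|^2\to\|\phi\|^2$ uniformly in $r$. Hence
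\[
\limsup_{n\to\infty}\E\Big|\B^{n,u}_t(H*G)-2\beta\kappa(u)\int_0^t\Q_{G,H}(\Y^n_r)\,dr\Big|^2\leq Ct\,\eps^{\alpha-1}\|H'\|^2 .
\]

The functions $|H'(x)|^{1/4}G(\cdot-x)$, $x\in\R$, form a bounded subset of $\Sch$. So $[Y]=\sup_x|H'(x)|^{1/4}|Y(G(\cdot-x))|$ is a continuous seminorm on $\Sch'$, and
\[
|\Q_{G,H}(Y)-\Q_{G,H}(\bar Y)|\leq[Y-\bar Y]\,[Y+\bar Y]\int|H'|^{1/2}.
\]
Thus the time integral of $\Q_{G,H}$ is a continuous functional of the path. In the limit,
\begin{equation}\label{eq:lim}
\E\big|\B^u_t(H*G)-2\beta\kappa(u)\A^G_{0,t}(H)\big|^2\leq Ct\,\eps^{\alpha-1}\|H'\|^2 .
\end{equation}

It remains to replace $H*G$ by $H$, and $G$ by $G_\eps$. By \eqref{eq:B},
\[
\E|\B^u_t(H-H*G)|^2\leq C_T\|H'-H'*G\|_W^2\leq C_{T,H}\,\eps^2 .
\]
If $Y$ is a white noise of variance $\sigma^2$, then Cauchy-Schwarz gives
\[
\E|Y(F_1)^2-Y(F_2)^2|^2\leq3\sigma^4\|F_1-F_2\|^2\|F_1+F_2\|^2 .
\]
So, by Minkowski's inequality,
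\[
\E\big|\A^G_{0,t}(H)-\A^{G_\eps}_{0,t}(H)\big|^2\leq Ct^2\|H'\|_{L^1}^2\,\eps^{-1}\big(\eps+\|G_\eps-\iota_\eps\|\big)^2 .
\]
Both errors, and the right side of \eqref{eq:lim}, tend to $0$ as $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Tightness is Proposition \ref{prop:tight}. Consider a joint limit point as above. We have seen that (i) holds, and (ii) follows from Propositions \ref{prop:id}(1) and \ref{prop:dom}(1). By \eqref{eq:dec},
\[
\Y_t(H)=\Y_0(H)+\tilde g'\int_0^t\Y_r(\fl H)\,dr+\B^V_t(H)+\M_t(H).
\]

In case (a), Proposition \ref{prop:id}(2) with $u=u^\circ$ gives (iii), with the $\Sch'$-valued process $\A_{r,t}=(\B^{u^\circ}_t-\B^{u^\circ}_r)/(2\beta)$. With $u=V$, it gives $\B^V_t=\beta\tilde g''\A_{0,t}$. In case (b), $\B^V=0$.

In both cases, $\M$ is therefore adapted to the completed filtration of $\Y$. By \eqref{eq:QV}, the variables $\M^n_t(H)$ are bounded in $L^2$, so the martingale property passes to the limit. Since $\M(H)$ is a Brownian motion of variance $\tilde g\,t\,\En(H)$, it has the required quadratic variation.

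This proves (a). In case (b), every limit point is a stationary solution of \eqref{eq:OU}, and Proposition \ref{prop:dom}(2) shows that the whole sequence converges.
\end{proof}

\end{document}
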